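\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem*{property*}{Property}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{[0,1]}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Vect}{Vec}

\begin{document}
\title[Parametric Transitivity on Complex Manifolds]{An Oka Principle for Parametric Transitivity on Arbitrary Complex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

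\begin{abstract}
Let $G$ be a closed group of holomorphic automorphisms of a complex manifold, and suppose that any $N$ distinct points can be moved to any other $N$ distinct points along a holomorphic disc in $G$. We show that two $N$-tuples parametrized by a Stein space differ by a holomorphic family in $G$, lying in the path component of the identity, exactly when they are homotopic. The hypothesis on $G$ is also necessary. This removes the Stein and density assumptions on the manifold from a theorem of Kutzschebauch and Ramos-Peon, and the contractibility assumption from its volume-preserving version. We also prove an extension theorem for families of automorphisms which holds for every closed $G$. It implies that $\Aut(\C^n)$ has the parametric Oka property with interpolation on arbitrary subvarieties, which solves a problem of Forstneri\v c and L\'arusson.
\end{abstract}
\maketitle

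\section{Introduction}
Let $X$ be a connected complex manifold of positive dimension, and let $G$ be a subgroup of its holomorphic automorphism group $\Aut(X)$, closed in the compact-open topology. It acts diagonally on the configuration space
\[
Y_{X,N}=\{(z^1,\dots,z^N)\in X^N;\ z^i\neq z^j\text{ for }i\neq j\}.
\]
A map $\alpha$ from a complex space $W$ to $G$ is called \emph{holomorphic} if $(w,z)\mapsto\alpha(w)z$ is holomorphic. These maps form a topological group $\Hol(W,G)$, and we write $\Hol(W,G)^0$ for the path component of the identity. Our aim is to determine its orbits in the space $\Hol(W,Y_{X,N})$ of parametrized points when $W$ is Stein. We shall need only the following condition, which does not involve $W$. Here $D_r=\{t\in\C;|t|<r\}$.

\begin{definition}
The group $G$ is \emph{analytically $N$-transitive} if for all $y,y'\in Y_{X,N}$ there are $r>1$ and a holomorphic map $\Phi:D_r\to G$ with $\Phi(0)=\id$ and $\Phi(1)y=y'$.
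\end{definition}

The problem of making parametrized points constant by a family of automorphisms, called simultaneous standardization, goes back to Kutzschebauch and Lodin \cite{KL}. They solved it for $X=\C^n$ and $W=\C^k$ with $k<n-1$. Kutzschebauch and Ramos-Peon \cite[Theorem 1.1]{KR} treated Stein manifolds $W$ and Stein manifolds $X$ with the density property: the $\Hol(W,\Aut(X))^0$-orbit of a constant map then consists of all null-homotopic maps. They obtained the volume-preserving analogue for contractible $X$ \cite[Theorem 1.2]{KR}, and left open whether contractibility is needed. Versions for jets are due to Ugolini \cite{U} on $\C^n$, to Ramos-Peon and Ugolini \cite{RU} on Stein manifolds with the density property, and to Andrist, Huang, Kutzschebauch and Schott \cite{AHKS} for symplectic automorphisms of $\C^{2n}$. We prove that analytic transitivity is the exact condition for such an Oka principle, and we describe all orbits.

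\begin{theorem}\label{thm:main}
Let $X$ be a connected complex manifold of positive dimension, $G$ a closed subgroup of $\Aut(X)$, and $N\geq1$. The following are equivalent.
\begin{enumerate}[(a)]
\item $G$ is analytically $N$-transitive.
\item For every $k$ and every holomorphic germ $x:(\C^k,0)\to Y_{X,N}$, there is a holomorphic germ $\alpha:(\C^k,0)\to G$ such that $\alpha x$ is constant.
\item For every Stein space $W$, two holomorphic maps $x,y:W\to Y_{X,N}$ lie in the same orbit of $\Hol(W,G)^0$ if and only if they are homotopic.
\end{enumerate}
Suppose that these conditions hold. If $x$ and $y$ are homotopic relative to a closed subvariety $W'\subset W$, then $x=\alpha y$ for some $\alpha\in\Hol(W,G)^0$ which equals the identity on $W'$. Moreover, the map $\Hol(W,G)\to\Hol(W,Y_{X,N})$, $\alpha\mapsto\alpha y$, is a Serre fibration.
\end{theorem}

The next statement contains both theorems of \cite{KR} and answers the question about contractibility.

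\begin{corollary}\label{cor:VDP}
Let $X$ be a connected Stein manifold. Assume either that $X$ has the density property and $G=\Aut(X)$, or that $\dim X\geq2$, that $X$ has the volume density property for a holomorphic volume form $\omega$, and that $G$ is the group $\Aut(X,\omega)$ of automorphisms preserving $\omega$. Then all assertions of Theorem~\ref{thm:main} hold for every $N$.
\end{corollary}

In our method the automorphisms over a subvariety of the parameter space can also be prescribed. This rests on a result with no hypothesis on $X$ or on the closed group $G$.

\begin{theorem}\label{thm:ext}
Let $G$ be any closed subgroup of $\Aut(X)$, and $W'$ a closed subvariety of a Stein space $W$. Every holomorphic map $a:W'\times\C\to G$ with $a(\cdot,0)=\id$ extends to a holomorphic map $\alpha:W\times\C\to G$ with $\alpha(\cdot,0)=\id$.
\end{theorem}

Forstneri\v c and L\'arusson \cite{FL} proved the parametric Oka property for $\Aut(\C^n)$ with approximation and with interpolation on discrete sets. They posed interpolation on arbitrary subvarieties as a problem. A parametric form of Theorem~\ref{thm:ext} solves it for the three groups of holomorphic automorphisms which they consider.

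\begin{theorem}\label{thm:Cn}
Let $n\geq2$. The group $\Aut(\C^n)$, its subgroup of automorphisms with Jacobian $1$ and, for even $n$, its subgroup of symplectic automorphisms have the parametric Oka property with approximation and with interpolation on arbitrary closed subvarieties.
\end{theorem}

\begin{remark*}
It is also asked in \cite[\S5]{KR} whether holomorphic and continuous maps $W\to\Aut(X)$ have the same homotopy classes for every Stein manifold $X$ with the density property. We do not settle this question; see Section~\ref{last}.
\end{remark*}

Throughout, complex spaces are reduced and second countable, vector fields are holomorphic, and homotopies are merely continuous. We fix a complete Hermitian metric on $X$. The topology of $G$ is given by a complete metric $d$, obtained by measuring locally uniform convergence of the automorphisms and of their inverses. For continuous maps from a compact space $Q$ to $G$, uniform convergence with respect to $d$ is the same as uniform convergence on $Q\times K$ for each compact $K\subset X$.

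Section~\ref{sec:AL} attaches a Lie algebra to $G$ and proves an Anders\'en--Lempert theorem for it, with holomorphic discs in $G$ taking the place of complete vector fields. Section~\ref{sec:Oka} derives the Oka property of $Y_{X,N}$, and local solutions of our problem, from analytic transitivity. The theorems above are proved in Section~\ref{sec:proofs}. Section~\ref{last} gives examples and discusses the orbits of the full group $\Hol(W,G)$.

\section{Holomorphic Discs and the Anders\'en--Lempert Theorem}\label{sec:AL}
In this section $G$ is an arbitrary closed subgroup of $\Aut(X)$. A \emph{disc} in $G$ is a holomorphic map $\Phi:D_r\to G$ with $\Phi(0)=\id$, where $0<r\leq\infty$. It is \emph{entire} if $r=\infty$. Its tangent vector $\Phi'(0)$ belongs to the Fr\'echet space $\Vect(X)$ of vector fields on $X$, and need not be complete. Let $\g\subset\Vect(X)$ be the closed linear span of the tangent vectors of all discs in $G$.

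\begin{lemma}\label{lem:Lie}
The space $\g$ is a $G$-invariant Lie algebra.
\end{lemma}
\begin{proof}
For $g\in G$ the disc $g\Phi g^{-1}$ has tangent vector $g_*\Phi'(0)$, so $\g$ is invariant. If $V\in\g$, then $t\mapsto\Phi(t)_*V$ is a holomorphic curve in $\g$. Its derivative at $0$ is $-[\Phi'(0),V]$, which therefore lies in $\g$. The claim follows by linearity and continuity of the bracket.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $\mathcal V\subset\g$ have dense linear span. Given compact sets $\mathcal A\subset\g$ and $K\subset X$ and a number $\epsilon>0$, there are $V_1,\dots,V_m\in\mathcal V$ and continuous linear forms $\lambda_1,\dots,\lambda_m$ on $\g$ such that $|V-\sum_k\lambda_k(V)V_k|<\epsilon$ on $K$ for all $V\in\mathcal A$.
\end{lemma}
\begin{proof}
The $L^2$ norm over a relatively compact open neighborhood of $K$ is continuous on $\g$ and dominates a multiple of the supremum norm on $K$. By compactness, finitely many elements of $\mathcal V$ span a subspace whose $L^2$ distance from every element of $\mathcal A$ is as small as we wish. Take the orthogonal projection onto this subspace.
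\end{proof}

We now set up notation which remains in force for the rest of the paper. Let $W$ be a Stein space, $W'\subset W$ a closed subvariety, and $P_0\subset P$ compact subsets of a Euclidean space. Both $W'$ and $P_0$ may be empty. Put
\[
B=P\times W\times\C,\qquad B_0=\big((P_0\times W)\cup(P\times W')\big)\times\C,
\]
and write $b=(p,w,t)$ for the points of $B$. A map defined on $B_0$ or on an open subset of $B$ is called \emph{holomorphic} if it is continuous, and holomorphic in $(w,t)$ for each fixed $p$. The same convention applies when further complex variables are present.

An \emph{open cylinder} is a set $P\times U\times D_r$ with $U\subset W$ open and $r\leq\infty$. A \emph{compact cylinder} is a set $Q=P\times L\times\overline{D}_r$ with $r<\infty$ and $L$ compact and $\hol(W)$-convex, possibly empty. ``Near $Q$'' means on an open cylinder containing $Q$.

\begin{lemma}\label{lem:linear}
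\begin{enumerate}[(i)]
\item The restriction map $\Hol(B,\g)\to\Hol(B_0,\g)$ is surjective. Every sequence tending to $0$ in the second space is the restriction of a sequence tending to $0$ in the first.
\item Let $\theta$ be a $\g$-valued map which is holomorphic on $B_0$ and near a compact cylinder $Q$. Then $\theta$ is a uniform limit on $Q$ of elements of $\Hol(B,\g)$ which equal $\theta$ on $B_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A holomorphic map from a closed subvariety of a Stein space to a Fr\'echet space extends holomorphically to the whole space \cite{Bu}. Given $\theta\in\Hol(B_0,\g)$, apply this with values in the space of continuous maps $P\to\g$. We get $\theta_1\in\Hol(B,\g)$ equal to $\theta$ on $P\times W'\times\C$. The difference $\theta-\theta_1$ defines a continuous map from $P_0$ to the Fr\'echet space of holomorphic maps $W\times\C\to\g$ vanishing on $W'\times\C$. Extend it to $P$ by Dugundji's theorem \cite{Du} and add it to $\theta_1$. This proves surjectivity. The second assertion follows from the open mapping theorem.

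(ii) By (i) we may assume that $\theta=0$ on $B_0$. Lemma~\ref{lem:rank} reduces the problem to a scalar function $u$, holomorphic near $Q$ and vanishing on $B_0$. For each $p$, the Oka--Weil theorem for the ideal sheaf of $W'\times\C$ gives $u_p\in\hol(W\times\C)$ which vanishes on $W'\times\C$ and approximates $u(p,\cdot)$ on $L\times\overline D_r$. We take $u_p=0$ for $p\in P_0$. The function $u_p$ also approximates $u(q,\cdot)$ for $q$ in a neighborhood of $p$, which we choose disjoint from $P_0$ if $p\notin P_0$. Combine these functions by a partition of unity on $P$.
\end{proof}

Let $E$ be $B_0$ or an open cylinder. An \emph{isotopy} on $E$ is a holomorphic map $\alpha:E\to G$ with $\alpha(p,w,0)=\id$. Isotopies form a group under pointwise composition. The \emph{velocity} of $\alpha$ is $(\partial_t\alpha)\circ\alpha^{-1}$. Its value at $(p,w,t)$ is the tangent vector of the disc $s\mapsto\alpha(p,w,t+s)\alpha(p,w,t)^{-1}$, so the velocity is a holomorphic map $E\to\g$.

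Conversely, let $\Theta:E\to\g$ be holomorphic. For $b=(p,w,t)\in E$ and $z\in X$ consider
\begin{equation}\label{eq:ode}
\zeta'(s)=t\,\Theta(p,w,st)(\zeta(s)),\qquad \zeta(0)=z,\qquad s\in\I.
\end{equation}
The \emph{flow} of $\Theta$ is the map $(b,z)\mapsto(b,\zeta(1))$, defined where the solution exists on all of $\I$. It is holomorphic, and is a homeomorphism between open subsets of $E\times X$. We also regard an isotopy as a fiber-preserving map of $E\times X$; it is then the flow of its velocity.

The approximation scheme in the next proof is that of Anders\'en--Lempert theory \cite{AL,FR,V}, used with parameters in \cite{FL,KR}. The additional observation is that it involves only small values of the time parameters, so that completeness is not needed.

\begin{proposition}\label{prop:AL}
\begin{enumerate}[(i)]
\item The tangent vectors of entire discs span a dense subspace of $\g$.
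\item Let $E$ be an open cylinder and $\Theta:E\to\g$ holomorphic. The flow of $\Theta$ is the locally uniform limit, on its domain, of a sequence of isotopies on $E$. If $\Theta=0$ on $E\cap B_0$, these can be taken to equal the identity on $E\cap B_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Theta$ be as in (ii), let $C$ be a compact subset of the domain of its flow, and let $\mathcal V$ be a set of tangent vectors of discs with dense span in $\g$. The solutions of (\ref{eq:ode}) with $(b,z)\in C$ stay in a compact subset of $X$ and involve a compact set of values of $\Theta$. By Lemma~\ref{lem:rank} and continuous dependence of solutions, we may therefore replace $\Theta$ by
\[
\sum_{k=1}^m u_kV_k,\qquad u_k=\lambda_k\circ\Theta,\qquad V_k=\Phi_k'(0)\in\mathcal V,
\]
while changing the flow on $C$ as little as we wish. Write $u=(u_1,\dots,u_m)$ and
\begin{equation}\label{eq:Psi}
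\Psi(\tau)=\Phi_1(\tau_1)\circ\dots\circ\Phi_m(\tau_m),
\end{equation}
and define
\begin{equation}\label{eq:Euler}
\alpha_n(p,w,t)=\Psi(\tau^{n-1})\circ\dots\circ\Psi(\tau^0),\qquad \tau^j=\frac tn\,u\Big(p,w,\frac{jt}{n}\Big)\in\C^m.
\end{equation}
On any given compact subset of $E$ this is defined for large $n$, and it is defined on all of $E$ if the $\Phi_k$ are entire. In local coordinates $\Psi(\tau)z=z+\sum_k\tau_kV_k(z)+O(|\tau|^2)$. Thus (\ref{eq:Euler}) is Euler's method for (\ref{eq:ode}) with step $1/n$, up to an error $O(n^{-2})$ in each step. Hence $\alpha_n$ converges to the flow uniformly on $C$.

To prove (i), let $P$ and $W$ be points and let $\mathcal V$ consist of the tangent vectors of all discs. Let $\Phi:D_r\to G$ be a disc, $r'<r$ and $R<\infty$. The Taylor polynomials of the velocity of $\Phi$ are entire maps $\C\to\g$. Their flows converge to $\Phi$ on $\overline D_{r'}\times K$ for each compact $K\subset X$. The products (\ref{eq:Euler}) associated to such a polynomial are defined on $D_R$ for large $n$. So $\Phi$ is a uniform limit on $\overline D_{r'}$ of discs defined on $D_R$. Repeat this with radii tending to infinity and with summable errors. Since $G$ is complete, we obtain an entire disc as close to $\Phi$ on $\overline D_{r'}$ as we wish. The Cauchy estimates now give (i).

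To prove (ii), let $\mathcal V$ consist of the tangent vectors of entire discs, and let $C$ run through an exhaustion of the domain of the flow. If $\Theta$ vanishes on $E\cap B_0$, so does $u$, and $\alpha_n=\id$ there.
\end{proof}

\section{The Oka Property}\label{sec:Oka}
Let $Z$ be a complex manifold with a distance function, or a closed group of automorphisms. The \emph{parametric Oka property with approximation and interpolation} for $Z$ is the following statement, required for all $W,W',P,P_0$ as above.

\begin{property*}
Let $L\subset W$ be compact and $\hol(W)$-convex. Let $f:P\times W\to Z$ be continuous, and holomorphic on $\Sigma=(P_0\times W)\cup(P\times W')$ and on a neighborhood of $P\times L$. Then there is a homotopy $f_s$ $(s\in\I)$ of such maps, fixed on $\Sigma$ and as close to $f$ on $P\times L$ as desired, such that $f_0=f$ and $f_1$ is holomorphic on $P\times W$.
\end{property*}

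A manifold with this property is called an \emph{Oka manifold}. We use the following form of Gromov's criterion \cite{G}; see \cite[Theorem 5.4.4 and \S5.6]{F}. Suppose that for each compact $K\subset Z$ there is a holomorphic map $\varsigma:Z\times\C^m\to Z$ with $\varsigma(\cdot,0)=\id$, such that $\varsigma(z,\cdot)$ is a submersion at $0$ for all $z\in K$. Then $Z$ is Oka. In particular, complex Lie groups are Oka.

The manifold $Y_{X,N}$ is connected, and its projection to the first factor $X$ is an equivariant surjective submersion. Hence convergence and holomorphic dependence of elements of $G$ can be tested on either manifold. In this way $G$ becomes a closed subgroup of $\Aut(Y_{X,N})$, with the same topology and the same holomorphic maps. We therefore consider any connected complex manifold $Y$ and any closed subgroup $G\subset\Aut(Y)$, with Lie algebra $\g\subset\Vect(Y)$. We say that $\g$ \emph{spans} if the space $\g(\eta)=\{V(\eta);V\in\g\}$ equals $T_\eta Y$ for every $\eta\in Y$.

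\begin{lemma}\label{lem:span}
For $Y=Y_{X,N}$, each of the conditions (a) and (b) in Theorem~\ref{thm:main} implies that $\g$ spans.
\end{lemma}
\begin{proof}
Assume (a). As $G$ is transitive on $Y$, Lemma~\ref{lem:Lie} shows that the spaces $\g(\eta)$ have constant dimension and form an involutive holomorphic subbundle of $TY$. For a disc $\Phi$, the curve $t\mapsto\Phi(t)\eta$ is tangent to this subbundle, so it lies in one leaf of the corresponding foliation. By (a) there is only one leaf. A leaf of positive codimension has measure zero, so $\g$ spans.

Assume (b), and apply it to a biholomorphic germ $x$ with $x(0)=\eta$. Then $\Phi(w)=\alpha(w)^{-1}\alpha(0)$ satisfies $\Phi(0)=\id$ and $\Phi(w)\eta=x(w)$. Its restrictions to the coordinate axes are discs whose tangent vectors span $T_\eta Y$.
\end{proof}

\begin{lemma}\label{lem:Oka}
If $\g$ spans, then $Y$ is an Oka manifold.
\end{lemma}
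\begin{proof}
By Proposition~\ref{prop:AL}(i), for each compact $K\subset Y$ there are entire discs $\Phi_1,\dots,\Phi_m$ whose tangent vectors span $TY$ at every point of $K$. Apply the criterion to $\varsigma(\eta,\tau)=\Psi(\tau)\eta$, with $\Psi$ as in (\ref{eq:Psi}).
\end{proof}

Given Proposition~\ref{prop:AL}(i), one could also invoke the recent theorem that strongly dominable manifolds are Oka \cite{ADGWX}. The next lemma is a version of \cite[Lemma 3.3]{KR} with a moving base point.

\begin{lemma}\label{lem:local}
Assume that $\g$ spans. Let $x:B\to Y$ be holomorphic and let $Q$ be a compact cylinder.
\begin{enumerate}[(i)]
\item Near $Q$ there are linear maps $R(b):T_{x(b)}Y\to\g$, holomorphic in $b$, such that the field $R(b)v$ has the value $v$ at $x(b)$.
\item On a neighborhood of $\{(b,x(b));b\in Q\}$ in $B\times Y$ there is a holomorphic map $\sigma$ to $G$ with
\[
\sigma(b,\eta)\,x(b)=\eta,\qquad\sigma(b,x(b))=\id.
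\]
\end{enumerate}
\end{lemma}
\begin{proof}
Choose Stein open sets $S'\Subset S\Subset W\times\C$ with $Q\subset P\times S'$. Choose entire discs $\Phi_1,\dots,\Phi_m$ whose tangent vectors $V_k$ span $TY$ on $x(P\times\overline S)$. Then the map
\[
e(b):\C^m\to T_{x(b)}Y,\qquad\tau\mapsto\sum_k\tau_kV_k(x(b)),
\]
is surjective for $b\in P\times S$. For fixed $p$, Cartan's theorem B gives a holomorphic subbundle of $S\times\C^m$ complementary to $\ker e(p,\cdot)$. Over $S'$ it is also complementary to $\ker e(q,\cdot)$ for $q$ close to $p$, and so defines a right inverse of $e$ for these $q$. A partition of unity on $P$ gives a holomorphic right inverse $T(b)$ of $e(b)$ on $P\times S'$. Put $R(b)v=\sum_k(T(b)v)_kV_k$.

With $\Psi$ as in (\ref{eq:Psi}), the map $v\mapsto\Psi(T(b)v)\,x(b)$ from $T_{x(b)}Y$ to $Y$ has the identity as its differential at $0$. By the inverse function theorem with parameters, it has a holomorphic inverse $v(b,\eta)$ near the graph of $x$, with $v(b,x(b))=0$. Put $\sigma(b,\eta)=\Psi(T(b)v(b,\eta))$.
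\end{proof}

\section{Proof of the Main Theorems}\label{sec:proofs}
We begin with the parametric form of Theorem~\ref{thm:ext}. That theorem is the case where $P$ is a point and $P_0$ and $Q$ are empty.

\begin{theorem}\label{thm:extP}
Let $G$ be any closed subgroup of $\Aut(X)$. Let $a$ be a $G$-valued map which is an isotopy on $B_0$ and near a compact cylinder $Q$. For every $\epsilon>0$ there is an isotopy $\alpha$ on $B$ with $\alpha=a$ on $B_0$ and $d(\alpha,a)<\epsilon$ on $Q$.
\end{theorem}

\begin{proof}
We work with fiber-preserving homeomorphisms $f:\Omega\to\Omega'$ between open subsets of $B\times X$ which are biholomorphic on the fibers. For such maps, $f_n\to f$ will mean that each compact subset of $\Omega$ lies in the domain of $f_n$ for large $n$, and that the convergence is uniform there. Rouch\'e's theorem, applied on small coordinate balls in the fibers, shows that
\begin{equation}\label{eq:inverse}
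f_n\to f\quad\text{implies}\quad f_n^{-1}\to f^{-1}.
\end{equation}
Call $f$ a \emph{partial solution} for $a$ if $\Omega$ contains $B_0\times X$, if $f=a$ on $B_0\times X$, and if $\alpha_n\to f$ for some sequence of isotopies $\alpha_n$ on $B$. By (\ref{eq:inverse}), $f^{-1}$ is then a partial solution for $a^{-1}$.

\smallskip
\emph{Step 1. For each partial solution $f$ there are partial solutions $f_n\to f$ such that every compact subset of $B\times X$ lies in the domain of $f_n$ for large $n$.}

Let $\alpha_n\to f$ be as in the definition. The isotopies $\alpha_n^{-1}a$ on $B_0$ tend to the identity, uniformly on compact subsets of $B_0$. By the Cauchy estimates their velocities tend to $0$ in $\Hol(B_0,\g)$. Lemma~\ref{lem:linear}(i) extends these velocities to maps $\Xi_n$ tending to $0$ in $\Hol(B,\g)$.

Let $\varphi_n$ be the flow of $\Xi_n$. It is defined on $B_0\times X$ and equals $\alpha_n^{-1}a$ there. Since $\Xi_n\to0$, we have $\varphi_n\to\id_{B\times X}$. Put $f_n=\alpha_n\circ\varphi_n$. This map has the same domain as $\varphi_n$ and equals $a$ on $B_0\times X$. By Proposition~\ref{prop:AL}(ii), applied to $\Xi_n$, it is a limit of isotopies, so it is a partial solution. Finally, let $C\subset\Omega$ be compact. For large $n$ the sets $\varphi_n(C)$ lie in a fixed compact subset of $\Omega$, on which $\alpha_n\to f$ uniformly. Hence $f_n\to f$ uniformly on $C$.

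\smallskip
\emph{Step 2. Construction of $\alpha$.}

Choose a compact $K\subset X$ and $\delta>0$ such that every continuous map $Q\to G$ within $3\delta$ of $a$ on $Q\times K$ is within $\epsilon$ of $a$ for the metric $d$. By Lemma~\ref{lem:linear}(ii) there is $\Theta\in\Hol(B,\g)$ which equals the velocity of $a$ on $B_0$ and approximates it on $Q$. Its flow $F_0$ is a partial solution by Proposition~\ref{prop:AL}(ii). If the approximation is good enough, $F_0$ is defined on $Q\times K$ and is within $\delta$ of $a$ there.

Exhaust $B\times X$ by compact sets $C_j\subset\operatorname{int}C_{j+1}$ ($j\geq1$), with $Q\times K\subset C_1$. We construct partial solutions $F_j$ whose domain and range both contain $C_j$. We require that $F_1$ is within $\delta$ of $F_0$ on $Q\times K$, and that
\begin{equation}\label{eq:Cauchy}
F_{j+1}^{\pm1}\text{ is within }2^{-j}\delta\text{ of }F_j^{\pm1}\text{ on }C_j\qquad(j\geq1).
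\end{equation}
Given $F_j$, Step 1 provides a partial solution $F'$ which approximates $F_j$ and is defined on $C_{j+1}$. Fix $F'$ and apply Step 1 to $(F')^{-1}$. This gives a partial solution $F''$ for $a^{-1}$ which approximates $(F')^{-1}$ and is defined on $C_{j+1}$. Put $F_{j+1}=(F'')^{-1}$. By (\ref{eq:inverse}), sufficiently good approximations ensure that $F_{j+1}$ is still defined on $C_{j+1}$ and that the required estimates hold.

By (\ref{eq:Cauchy}), the sequences $F_j$ and $F_j^{-1}$ converge locally uniformly on $B\times X$ to mutually inverse holomorphic maps. The first limit defines a holomorphic map $\alpha:B\to\Aut(X)$ with $\alpha(p,w,0)=\id$ and $\alpha=a$ on $B_0$. Each $\alpha(b)$ is a locally uniform limit of elements of $G$, and hence belongs to $G$. On $Q\times K$ the map $\alpha$ is within $3\delta$ of $a$.
\end{proof}

We return to a closed subgroup $G\subset\Aut(Y)$. Let $x:B\to Y$ be holomorphic and put $y(p,w,t)=x(p,w,0)$. A \emph{lift} of $x$ is an isotopy $\alpha$ satisfying $\alpha y=x$ on its domain.

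\begin{theorem}\label{thm:lift}
Assume that $\g$ spans. Let $a$ be a $G$-valued map which is a lift of $x$ on $B_0$ and near a compact cylinder $Q$. For every $\epsilon>0$ there is a lift $\alpha$ of $x$ on $B$ with $\alpha=a$ on $B_0$ and $d(\alpha,a)<\epsilon$ on $Q$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:extP} there is an isotopy $A$ on $B$ with $A=a$ on $B_0$. Replacing $x$ by $A^{-1}x$ and $a$ by $A^{-1}a$, we may assume that $a=\id$ and $x=y$ on $B_0$. Call an isotopy \emph{normalized} if it is the identity at all points of $B_0$ in its domain. It is enough to prove the following.

\smallskip
\emph{Claim. If $Q\subset Q'$ are compact cylinders, every normalized lift $a$ near $Q$ is a uniform limit on $Q$ of normalized lifts defined near $Q'$.}
\smallskip

Indeed, we then apply the claim along an exhaustion of $B$ by compact cylinders, with summable errors. The lifts converge because $G$ is complete.

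Choose a compact cylinder $Q''$ which contains an open cylinder $E\supset Q'$, and apply Lemma~\ref{lem:local} to $x$ and $Q''$. We first produce some normalized lift on $E$ by subdividing the homotopy, as in Gromov's method of composed sprays \cite{G}. For $b=(p,w,t)\in E$ put $b_j=(p,w,jt/k)$. By uniform continuity of $x$ on $Q''$, if $k$ is large then
\[
\beta(b)=\sigma\big(b_{k-1},x(b_k)\big)\circ\dots\circ\sigma\big(b_0,x(b_1)\big)
\]
is defined on $E$. It sends $x(b_0)=y(b)$ to $x(b)$, and it is the identity if $t=0$ or $b\in B_0$. So $\beta$ is a normalized lift.

Near $Q$, the normalized isotopy $c=\beta^{-1}a$ satisfies $cy=y$. We shall approximate $c$ on $Q$ by normalized isotopies $c_n$, defined near $Q'$, with $c_ny=y$. The lifts $\beta c_n$ then prove the claim.

Let $\theta$ be the velocity of $c$. It is zero on $B_0$, and the field $\theta(b)$ vanishes at the point $y(b)$. By Lemma~\ref{lem:linear}(ii) there are $\theta_n\in\Hol(B,\g)$ which are zero on $B_0$ and converge to $\theta$ on $Q$. Recalling that $b_0=(p,w,0)$, define on $E$
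\[
\Theta_n(b)=\theta_n(b)-R(b_0)\big(\theta_n(b)(y(b))\big).
\]
Then $\Theta_n$ is zero on $E\cap B_0$, and $\Theta_n(b)$ vanishes at $y(b)$ for every $b\in E$. Moreover $\Theta_n\to\theta$ on $Q$, because the vectors $\theta_n(b)(y(b))$ tend to $0$ there. Consequently the flow of $\Theta_n$ is defined on the graph of $y$ over $E$ and fixes it pointwise. It also converges to $c$ on $Q\times K$ for every compact $K\subset Y$.

Fix an open cylinder $E'$ with $Q'\subset E'\Subset E$. Approximating these flows by Proposition~\ref{prop:AL}(ii), we find normalized isotopies $\gamma_n$ on $E$ such that $\gamma_n\to c$ uniformly on $Q$ and $\gamma_ny\to y$ uniformly on $E'$. For large $n$ we may therefore define on $E'$
\[
c_n(b)=\sigma\big(b_0,\gamma_n(b)y(b)\big)^{-1}\circ\gamma_n(b).
\]
This is a normalized isotopy, and $c_ny=y$. The first factor tends uniformly to the identity, so $c_n\to c$ on $Q$.
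\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y=Y_{X,N}$. Condition (c) implies (b), since a map from a ball is homotopic to a constant. By Lemma~\ref{lem:span} it remains to prove (a), (c) and the two final assertions under the assumption that $\g$ spans. Then $Y$ is Oka by Lemma~\ref{lem:Oka}. Fix a continuous retraction $\varrho:\C\to\I$.

A path from the identity to $\alpha$ in $\Hol(W,G)$ gives a homotopy from $y$ to $\alpha y$. Conversely, let $x_s$ be a homotopy from $x_0=y$ to $x_1=x$ which is fixed on $W'$, possibly with $W'=\emptyset$. We make it holomorphic as in \cite[Corollary 3.4]{KR}. The map $(w,t)\mapsto x_{\varrho(t)}(w)$ is continuous on $W\times\C$ and holomorphic on the subvariety $(W\times\{0,1\})\cup(W'\times\C)$. By the Oka property it agrees on this subvariety with a holomorphic map $\tilde x:W\times\C\to Y$.

Apply Theorem~\ref{thm:lift} to $\tilde x$, with $P$ a point, $P_0$ and $Q$ empty, and $a=\id$ on $W'\times\C$. The resulting lift satisfies $\alpha(\cdot,1)y=x$. The maps $\alpha(\cdot,t)$, $t\in\I$, form a path in $\Hol(W,G)$ starting at the identity, and they all equal the identity on $W'$. This proves (c) and its relative version. When $W$ is a point it also proves (a), since $Y$ is connected.

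For the fibration property, let $P=\I^k\times\I$ and $P_0=\I^k\times\{0\}$. Let $x_{q,s}\in\Hol(W,Y)$ and $\alpha_q\in\Hol(W,G)$ depend continuously on $(q,s)\in P$, with $\alpha_qy=x_{q,0}$. The map $(q,s,w,t)\mapsto x_{q,s\varrho(t)}(w)$ is holomorphic on $P_0\times W\times\C$ and on $P\times W\times\{0,1\}$. By the parametric Oka property it agrees on these sets with a holomorphic map $\tilde x:B\to Y$. Theorem~\ref{thm:lift}, with $W'=\emptyset$, gives a lift $\beta$ of $\tilde x$ which is the identity for $s=0$. Then $\beta(q,s,\cdot,1)\,\alpha_q$ is continuous in $(q,s)$, equals $\alpha_q$ for $s=0$, and sends $y$ to $x_{q,s}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:VDP}]
Recall from \cite{V} that the density property means that the complete fields generate a dense Lie subalgebra of $\Vect(X)$. The volume density property is the same requirement within the algebra of fields $V$ with $d(i_V\omega)=0$. The flows of the complete fields in question are entire discs in $G$. By Lemma~\ref{lem:Lie}, the Lie algebra of $G$ on $X$ thus contains all vector fields in the first case, and all divergence free fields in the second.

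It suffices to show that such fields take arbitrary values at $N$ given points, for then the Lie algebra of $G$ on $Y_{X,N}$ spans. In the first case this follows from Cartan's theorem B. In the second, let $n=\dim X\geq2$. Theorem B gives a holomorphic $(n-2)$-form $\mu$ with prescribed $1$-jets at the points, so $d\mu$ takes any prescribed values there. The field $V$ defined by $i_V\omega=d\mu$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cn}]
Let $G$ be one of the three groups, and let $f$, $L$ and $\Sigma$ be as in the statement of the Oka property. We use the decomposition and the rescaling of \cite{FL}. Write $f=Ah$, where $A(p,w)$ is the affine part of $f(p,w)$ at the origin. Then $A$ takes values in the complex Lie group of affine elements of $G$, and $h$ takes values in the closed subgroup $H\subset G$ of elements of the form $z+O(|z|^2)$. Both maps are continuous, and holomorphic where $f$ is. The Oka property of Lie groups provides the required homotopy $A_s$ of $A$. It remains to find one, $h_s$, for $h$, since we can then put $f_s=A_sh_s$.

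For $g\in H$ and $t\in\C\setminus\{0\}$ let $g^{[t]}(z)=t^{-1}g(tz)$, and let $g^{[0]}=\id$. This is an element of $H$ depending continuously on $(g,t)$. The map $a(p,w,t)=h(p,w)^{[t]}$ is an isotopy on $B_0=\Sigma\times\C$ and near $P\times L\times\overline D_1$. Apply Theorem~\ref{thm:extP} to the group $H$ and set $t=1$. We obtain a holomorphic map $\tilde h:P\times W\to H$ which equals $h$ on $\Sigma$ and is as close to $h$ on $P\times L$ as we wish.

Put $g=h^{-1}\tilde h$ and $h_s=h\,g^{[s]}$ for $s\in\I$. This homotopy joins $h$ to $\tilde h$, is fixed on $\Sigma$, and is holomorphic on a neighborhood of $P\times L$. On any ball centered at the origin the Schwarz lemma gives $\sup|g^{[s]}-\id|\leq\sup|g-\id|$. Hence all $h_s$ are close to $h$ on $P\times L$.
\end{proof}

\section{Concluding Remarks}\label{last}
We first record some further situations to which the results apply.

\begin{example}
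Suppose that the flows of some complete vector fields generate an $N$-transitive subgroup of $G$. Then $G$ is analytically $N$-transitive, as one sees by multiplying all times in a composition of flows by $t$. By \cite[Theorem 0.1]{AFKKZ}, this holds for all $N$ when $G=\Aut(X)$ and $X$ is a smooth irreducible affine variety of dimension at least two whose tangent spaces are spanned by locally nilpotent vector fields.
\end{example}

\begin{example}
Suppose that $\Aut(M)$ is analytically $(N+k)$-transitive, and let $X$ be the complement of $k$ points in $M$. Adjoin these points to a germ of $N$ parametrized points in $X$, and let $\alpha$ be given by condition (b) for $M$. Then $\alpha(0)^{-1}\alpha$ fixes the $k$ points, so $\Aut(X)$ satisfies (b). Thus Theorem~\ref{thm:main} applies, for instance, to the non-Stein manifolds obtained by removing finitely many points from $\C^n$, $n\geq2$.
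\end{example}

\begin{example}
Let $X$ be Stein with the density property. Let $Y$ be the manifold of $N$-tuples of nondegenerate $k$-jets at $N$ fixed points of $X$, with distinct targets. As in Section~\ref{sec:Oka}, $\Aut(X)$ is a closed subgroup of $\Aut(Y)$, and its Lie algebra spans by \cite[\S2]{RU}. The proof of Theorem~\ref{thm:main} therefore recovers the jet interpolation theorem of \cite{RU}. It extends that theorem to arbitrary pairs of homotopic families of jets, with interpolation in the parameter.
\end{example}

We turn to the full group $\Hol(W,G)$. On $\C^n$ its orbits also obey an Oka principle. For $G=\Aut(\C^n)$, a manifold $W$, constant $y$ and empty $W'$, the following is \cite[Corollary 5.4]{KR}.

\begin{corollary}\label{cor:full}
Let $G$ be one of the groups in Theorem~\ref{thm:Cn}, let $W'$ be a closed subvariety of a Stein space $W$, and let $x,y:W\to Y_{\C^n,N}$ be holomorphic. Suppose that $ay=x$ for a continuous map $a:W\to G$ whose restriction to $W'$ is holomorphic. Then $\alpha y=x$ for a holomorphic map $\alpha:W\to G$ with $\alpha=a$ on $W'$.
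\end{corollary}
\begin{proof}
The group $G$ contains the flows of the shear fields $q(\ell(z))v$. Here $q$ is a polynomial, $v\in\C^n$, and $\ell$ is a linear form with $\ell(v)=0$; in the symplectic case $\ell$ is the symplectic pairing with $v$. For generic $v$, the form $\ell$ can be taken to separate $N$ given points. So the Lie algebra of $G$ on $Y_{\C^n,N}$ spans, and the assertions of Theorem~\ref{thm:main} hold.

By Theorem~\ref{thm:Cn}, $a$ is homotopic relative to $W'$ to a holomorphic map $a_1$. Then $a_1y$ and $x$ are homotopic relative to $W'$. Theorem~\ref{thm:main} gives $\beta\in\Hol(W,G)$ with $\beta a_1y=x$ and $\beta=\id$ on $W'$. Take $\alpha=\beta a_1$.
\end{proof}

With $W'$ empty, the same argument works for any analytically $N$-transitive $G$ such that every continuous map $W\to G$ is homotopic to a holomorphic one. We have not been able to decide whether this holds for $\Aut(X)$ whenever $X$ is Stein with the density property. Theorem~\ref{thm:extP} supplies approximation and interpolation for isotopies, but the usual proofs of the Oka principle also need a gluing lemma. Grauert's theory cannot carry over in full, since Demailly \cite{De} constructed a holomorphic $\C^2$-bundle over $\C$ which is not Stein.

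\end{document}
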